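\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\SA}{\mathcal{A}}
\newcommand{\SH}{\mathcal{H}}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\partial}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Aug}{Aug}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
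\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Legendrian satellite loops with infinite monodromy]{A sharp criterion for infinite monodromy of Legendrian satellite loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carrying a positive braid once around a component $K$ of a Legendrian link gives a loop of Legendrian satellites. Casals and Ng showed, for an explicit list of links, that this loop moves the augmentation of one chosen filling through an infinite orbit. We determine exactly when this happens, for every connected graded filling, in two general settings. For a two-strand cable of an arbitrary Legendrian knot $K$, the orbit is infinite if and only if $tb(K)\neq-1$. For any companion link without Reeb chords of negative degree, and any positive braid containing a half-twist, the orbit is either infinite or a single point, and the second case forces a linear relation between $tb(K)$ and linking numbers. In particular, the theorem of Casals and Ng holds for all fillings of their links.
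\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article concerns the Legendrian loop $\vartheta$ that carries a positive braid once around a component of a Legendrian link in $(\R^3,\xi_{\rm st})$. Casals and Ng \cite{CN} call it the \emph{purple-box loop}. Their main theorem treats a set $\SH$ made of two families and three further links. For each link in $\SH$, they show that $\vartheta$ has infinite order on the Legendrian contact DGA, and they find one filling whose augmentation has pairwise inequivalent iterates. We replace the set $\SH$ by a necessary and sufficient condition, we allow knotted companions, and we treat all fillings at once.

\subsection{Context}
K\'alm\'an \cite{Kal} introduced the monodromy of a Legendrian loop on the DGA, and computed finite order examples for torus links. Loops that produce infinitely many fillings were found by Casals and Gao \cite{CG} with sheaves, by Gao, Shen and Weng \cite{GSW} with cluster algebras, and in \cite{CN} by explicit computation of cobordism maps. Satellites of families of Legendrians are studied in \cite{FMP}. The closest earlier result to ours is due to Hughes \cite{Hug}. He considers a box $\sigma_1^k$, $k\geq3$, on an unknotted strand of the rainbow closure of a positive braid, and shows that $\vartheta$ has infinite order exactly when an associated quiver has infinite cluster type. The present article differs from these works in three ways.

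(i) The companion need not be the closure of a positive braid, the component that carries the box may be knotted, and the box may have any number of strands. No cluster structure is used.

(ii) The filling is arbitrary. It need not be decomposable, and we never compute its augmentation.

(iii) The proof takes place in the representation variety of the companion. Augmentations of a satellite are related to higher rank representations of the DGA of the companion, as in the work of Leverson and Rutherford \cite{LR}. In these terms $\vartheta$ is a twist by the holonomy along the companion, in the spirit of Goldman \cite{Gol}. We also borrow the general representations of Kac and Schofield \cite{Kac,Sch}, and the use of determinants to rule out subrepresentations, which is familiar from the Deligne--Simpson problem \cite{Kos}.

\subsection{Main Results}
All Legendrian links have rotation number zero on each component, and carry a Maslov potential whose parity gives the orientation. A \emph{filling} is a connected, embedded, exact Lagrangian filling over which this potential extends.

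Let $\La_0=K\cup K_1\cup\dots\cup K_m$ be a Legendrian link, with $m\geq0$. Let $\gamma$ be a positive braid word on $M\geq2$ strands that contains the half-twist $\Delta$. For $M=2$ this says only that $\gamma=\sigma_1^n$ with $n\geq1$. Let $\La$ be obtained from $\La_0$ by replacing $K$ with its satellite by $\gamma$, and let $\vartheta$ denote both the loop that carries $\gamma$ around $K$ and the induced automorphism of the DGA $\SA_\La$.

A filling $L$ of $\La$ induces a system of augmentations
\[
\e_L:\SA_\La\longrightarrow\Z[s_1^{\pm1},\dots,s_b^{\pm1}],
\]
whose parameters record $H_1(L)$ and the link automorphisms \cite[Section 3.3]{CN}. Two systems are \emph{equivalent} if they differ by an automorphism of the target and a DGA homotopy. Hamiltonian isotopic fillings give equivalent systems \cite{EHK,Kar}. Following \cite{CN}, the $\vartheta$-orbit of $\e_L$ is \emph{entire} if the systems $\e_L\circ\vartheta^k$ are pairwise inequivalent. In that case $\vartheta$ has infinite order on $\SA_\La$, and the fillings obtained from $L$ by concatenating with powers of the loop are pairwise not Hamiltonian isotopic.

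\begin{thm}\label{thm:knot}
Let $K$ be any Legendrian knot, let $n\geq1$, and let $L$ be any filling of the satellite of $K$ by the two-strand braid $\sigma_1^n$. If $tb(K)\neq-1$, then the $\vartheta$-orbit of $\e_L$ is entire. If $tb(K)=-1$, then $\e_L\circ\vartheta=\e_L$.
\end{thm}

For links, the other components enter the criterion. Call a $\C$-valued augmentation \emph{simple} if the directed graph on the components, with an edge for each Reeb chord of nonzero value, is strongly connected.

\begin{definition}\label{def:split}
An \emph{$M$-splitting} of $(\La_0,K)$ is a partition of $\La_0\setminus K$ into $M$ possibly empty sublinks $S_1,\dots,S_M$ such that each $K\cup S_a$ has a simple augmentation and, for all $a\neq b$,
\begin{equation}\label{eq:split}
tb(K)+\lk(K,S_a)+\lk(K,S_b)+\lk(S_a,S_b)=
\begin{cases}-1&\text{if }S_a=S_b=\varnothing,\\0&\text{otherwise.}\end{cases}
\end{equation}
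\end{definition}

Let $P$ be the path matrix of $\gamma$, an $M\times M$ matrix over $\SA_\La$ that is recalled in Section \ref{sec:sat}.

\begin{thm}\label{thm:link}
Suppose that $\La_0$ has no Reeb chords of negative degree. For any filling $L$ of $\La$, the following are equivalent:
\begin{enumerate}
\item the $\vartheta$-orbit of $\e_L$ is not entire;
\item the characteristic polynomial of $\e_L(P)$ is a product of linear factors;
\item $\e_L\circ\vartheta$ differs from $\e_L$ by a link automorphism, and hence is equivalent to $\e_L$.
\end{enumerate}
If these hold, then $(\La_0,K)$ has an $M$-splitting.
\end{thm}

Often this reduces to one inequality.

\begin{cor}\label{cor:lk}
Suppose that $\La_0$ has no Reeb chords of negative degree, that its components have pairwise nonnegative linking numbers, and that $K$ has an augmentation. Then, for any filling $L$ of $\La$, the $\vartheta$-orbit of $\e_L$ is entire if and only if
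\[
tb(K)+\lk(K,\La_0\setminus K)\geq1.
\]
\end{cor}

In \cite{CN}, the companion is the $(-1)$-closure $\La(\beta)$ of a positive braid, $K$ is a strand $i$ that closes up on itself, and the satellite is written $\La(\beta,i;\gamma)$. There the necessary condition of Theorem \ref{thm:link} is also sufficient.

\begin{cor}\label{cor:braid}
Suppose that $\beta$ and $\gamma$ contain half-twists. If $(\La(\beta),K)$ has an $M$-splitting, then $\vartheta$ fixes the system of every filling of $\La(\beta,i;\gamma)$, up to equivalence. Otherwise every filling has an entire orbit. The second case holds for every link in $\SH$.
\end{cor}

Whenever all orbits are entire, $\vartheta$ generates a free action of $\Z$ on the set of all Hamiltonian isotopy classes of fillings.

\medskip
\noindent{\bf Organization.} Section \ref{sec:sat} describes the DGA of the satellite and the action of $\vartheta$. Section \ref{sec:rep} studies the representations of the companion. Theorems \ref{thm:knot} and \ref{thm:link} are proved in Section \ref{sec:proof}. Section \ref{sec:cor} proves the corollaries and states what remains open.

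\section{Legendrian Satellites and $\vartheta$-loops}\label{sec:sat}

In this section we express the augmentations of $\La$ in terms of $\La_0$. Our sign conventions are those of \cite[Section 3.1]{CN}.

\subsection{The DGA of the satellite}
Put $K_0=K$ and place one base point $t_j$ on each $K_j$. In $\SA_{\La_0}$, these variables do not commute with Reeb chords. A chord $a$ begins on $K_{c(a)}$ and ends on $K_{r(a)}$.

Since $\gamma$ contains $\Delta$, its closure is the Lagrangian projection of the pattern in $J^1S^1$ \cite[Proposition 2.7]{CN}. Thus the Lagrangian projection of $\La$ is obtained by replacing $K$ with $M$ parallel strands, and the base point $t_0$ with a small box containing $\gamma$. We put $M$ base points at the end of the box, and collect their variables in a diagonal matrix $D$. If $\gamma=\sigma_{k_1}\cdots\sigma_{k_r}$ has crossings $p_1,\dots,p_r$, then
\[
P=P_{k_1}(p_1)\cdots P_{k_r}(p_r)\,D,
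\]
where $P_k(p)$ differs from the identity by the block $\left(\begin{smallmatrix}0&1\\1&p\end{smallmatrix}\right)$ in rows and columns $k,k+1$. The $p_i$ have degree zero. Each chord $a$ of $\La_0$ gives a matrix $A$ of chords of $\La$, all of degree $|a|$. Let $\Phi$ be the substitution $a\mapsto A$, $t_0\mapsto P$, and $t_j\mapsto t_j$ for $j\geq1$.

The next statement is \cite[Propositions 5.2 and 5.3]{CN} for $(-1)$-closures. See \cite{LR} for the differential of general braid satellites.

\begin{prop}\label{prop:dga}
We have $\dd p_i=0$ and $\dd A=\Phi(\dd a)$. The map $\vartheta$ fixes the $p_i$ and the base point variables. For one of the two directions of rotation,
\[
\vartheta(A)=g_{r(a)}\,A\,g_{c(a)}^{-1},\qquad(g_0,g_1,\dots,g_m)=(P,1,\dots,1).
\]
\end{prop}

\begin{proof}
When the parallel strands are pushed together, an immersed disk either collapses into $K$ or converges to a disk for $\La_0$. A disk of the first kind is a strip. Each end of the strip is either a left or right quadrant at a crossing in the box, or a segment of a transverse strand with one corner of each Reeb sign. The strip therefore has two positive corners, and does not contribute.

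A disk of the second kind can have corners in the box only at the side quadrants, which are negative. So $\dd p_i=0$. The lifts of a given disk for $\La_0$ are obtained by choosing strands at each corner and a path at each passage through the box. Summing over the strands gives matrix multiplication. A crossing $p$ in the box contributes $\left(\begin{smallmatrix}0&1\\1&p\end{smallmatrix}\right)$ when traversed forwards. It contributes the inverse $\left(\begin{smallmatrix}-p&1\\1&0\end{smallmatrix}\right)$ when traversed backwards, because the two side quadrants have opposite orientation signs. This gives the formula for $\dd A$.

The loop consists of planar isotopies, Reidemeister III moves and base point moves, which push the box past one transverse strand at a time. The computation in the proof of \cite[Proposition 5.3]{CN} is local to that strand. It shows that the box variables are fixed, and that $A$ is multiplied by $P$ on the left when the box passes the upper end of $a$, and by $P^{-1}$ on the right when it passes the lower end. Each end on $K$ is passed once.
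\end{proof}

\subsection{Representations}
A \emph{representation} $\rho$ of $\La_0$ with dimension vector $d=(d_0,\dots,d_m)$ consists of the spaces $V_j=\C^{d_j}$, invertible maps $\rho(t_j)$ of $V_j$, and maps $\rho(a):V_{c(a)}\to V_{r(a)}$ that vanish unless $|a|=0$, such that $\rho\circ\dd=0$. These form an affine scheme $\Rep_d$. We write $\Rep$ when $d=(M,1,\dots,1)$. Let $Q=\C^r\times(\C^*)^M$ be the space of values of the box variables. By Proposition \ref{prop:dga}, the augmentation variety of $\La$ is
\[
\Aug=\{(\rho,q)\in\Rep\times Q:\ \rho(t_0)=P(q)\}.
\]

\begin{lemma}\label{lem:box}
The map $\GL_M\times Q\to\GL_M$, $(h,q)\mapsto hP(q)h^{-1}$, is a submersion. Hence the map $\GL_M\times\Aug\to\Rep$, $(h,\rho,q)\mapsto h\rho h^{-1}$, is smooth.
\end{lemma}

\begin{proof}
Let $B$ be the group of lower triangular matrices and $U$ its unipotent radical. For $b\in B$ we have $bP_k(p)=P_k(p')b'$ for unique $p'\in\C$ and $b'\in B$, and $b'$ is diagonal if $b$ is. The path matrices of $\Delta$ form the set $Uw_0$, where $w_0$ is the antidiagonal permutation matrix. So a factor $b\in B$ inserted in $P(q)$ just before $\Delta$ can be absorbed by a change of $q$. A factor inserted just after $\Delta$ can be pushed to the right end of the word, conjugated to the left end, and then absorbed in the same way.

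Take a covector that annihilates the image of the differential. By the trace form, it defines matrices $\xi_-$ and $\xi_+$ at the two ends of $\Delta$. Both are orthogonal to the Lie algebra of $B$, so both are strictly lower triangular. They are also conjugate by an element of $Uw_0$, so they vanish. The second map is a base change of the first.
\end{proof}

\section{Representations of the Companion}\label{sec:rep}

\subsection{Linearized complexes}
For representations $\rho,\sigma$ on spaces $V_j,W_j$, let $C_+(\rho,\sigma)$ be the standard complex computing derived homomorphisms of dg modules from $\rho$ to $\sigma$. It has a term $\Hom(V_{c(a)},W_{r(a)})$ in degree $|a|+1$ for each chord $a$. These terms form a subcomplex $C_-(\rho,\sigma)$. It also has two copies of $\fg=\bigoplus_j\Hom(V_j,W_j)$: one in degree $1$, for the generators $t_j$, and one in degree $0$. The differential sends an element $g$ of the last copy to $x\mapsto\sigma(x)g-g\rho(x)$. On the remaining terms it is the linearization of $\dd$.

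We write $H^k(\rho,\sigma)$ for the cohomology of $C_+(\rho,\sigma)$, and drop $\sigma$ when $\sigma=\rho$. A DGA homotopy from $\rho$ to $\sigma$ is a degree zero cocycle whose $\fg$-component is the identity. The sign of a crossing $a$ is $(-1)^{|a|}$. So for dimension vectors $d,d'$,
\begin{equation}\label{eq:euler}
\sum_k(-1)^k\dim H^k(\rho,\sigma)=-\langle d,d'\rangle,\qquad\langle d,d'\rangle:=\sum_{j,k}\lk(K_j,K_k)\,d_jd'_k,
\end{equation}
where $\lk(K_j,K_j):=tb(K_j)$. This form is symmetric, and each $tb(K_j)$ is odd.

The degree one cocycles of $C_+(\rho)$ form the tangent space to $\Rep_d$, and obstructions to deforming $\rho$ lie in $H^2(\rho)$. Thus $\Rep_d$ is smooth at $\rho$ if $H^2(\rho)=0$.

For an augmentation $\e$ of any link, the complexes $C_\pm(\e)$ are the complexes $\Hom_\pm(\e,\e)$ of \cite{NRSSZ}. If a component has several base points, $C_+(\e)$ has one generator in degree $1$ for each of them, and one in degree $0$ for each arc between them. We use three known results.

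\begin{itemize}
\item[(F1)] An augmentation of a link with $c$ components sends the product of all base point variables to $(-1)^c$ \cite{Lev}.
\item[(F2)] Sabloff duality: $H^kC_+(\e)\cong(H^{2-k}C_-(\e))^*$. See \cite{Sab} and \cite[Section 5.2]{NRSSZ}.
\item[(F3)] Let $\La_0^{(d)}$ consist of $d_j$ Reeb push-offs of each $K_j$. By \cite[Proposition 4.14]{NRSSZ}, its DGA is generated by the matrices $A$, diagonal matrices $D_j$ of base points, upper unitriangular matrices $X_j$ in degree $0$, and strictly upper triangular matrices $Y_j$ in degree $-1$. With $t_j$ replaced by $D_jX_j$ in $\Phi$, the differential is
\begin{gather*}
\dd A=\Phi(\dd a)+Y_{r(a)}A-(-1)^{|a|}AY_{c(a)},\\
\dd X_j=D_j^{-1}Y_jD_jX_j-X_jY_j,\qquad\dd Y_j=Y_j^2.
\end{gather*}
\end{itemize}

By (F3), a representation $\rho$ in which all $\rho(t_j)$ are upper triangular is an augmentation $\hat\rho$ of $\La_0^{(d)}$. Let $\fb\supset\fn$ be the upper triangular and strictly upper triangular parts of $\fg$. Then $C_+(\hat\rho)$ and $C_-(\hat\rho)$ are the subcomplexes of $C_+(\rho)$ obtained by replacing both copies of $\fg$ with $\fb$ and with $\fn$, respectively.

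\begin{prop}\label{prop:rep}
\leavevmode
\begin{enumerate}
\item[(a)] Every representation satisfies $\prod_j\det(-\rho(t_j))=1$.
\item[(b)] If $H^0(\rho)=\C$ and $H^2(\rho)=0$, then $\rho\mapsto(\rho(t_j))_j$ is a submersion at $\rho$ onto the hypersurface of $\prod_j\GL(V_j)$ defined in {\rm(a)}.
\item[(c)] If $\La_0$ has no chords of negative degree, then $H^k(\rho,\sigma)=0$ for $k\neq0,1$ and all $\rho,\sigma$. The group $H^0(\rho,\sigma)$ is the space of ordinary intertwiners.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), triangularize the $\rho(t_j)$ and apply (F1) to $\hat\rho$.

For (b), let $I\subset\fg$ be the image of the differential, trivialized by left translation. Since $H^2(\rho)=0$, the long exact sequence of $C_-\subset C_+$ gives $H^2C_-(\rho)=\fg/I$. The orthogonal complement $I^\perp$ for the trace form contains the identity, by (a). Take any $\xi\in I^\perp$. It commutes with the $\rho(t_j)$, because $I$ contains the directions of conjugation. Choose bases in which $\xi$ and the $\rho(t_j)$ are all upper triangular. Then $H^2C_-(\hat\rho)=\fg/(I+\fn)$, whose dual is $I^\perp\cap\fb$. By (F2), this has the dimension of $H^0C_+(\hat\rho)\subset H^0(\rho)=\C$. So $\xi$ is a scalar, and $I$ has codimension one.

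For (c), only the range $k\geq2$ needs an argument. Let $\rho$ be a sum of pairwise non-isomorphic simple representations. It has no nonzero nilpotent endomorphisms, so $C_-(\hat\rho)$ is exact in degrees $\leq0$. By (F2), $H^kC_+(\hat\rho)=0$ for $k\geq2$. This group surjects onto $H^k(\rho)$, since the quotient complex lies in degrees $0$ and $1$. This proves the claim for pairs of simple representations. The general case follows from long exact sequences.
\end{proof}

\begin{lemma}\label{lem:collide}
Suppose that $H^0(\sigma)=\C$ and $H^2(\sigma)=0$. If the eigenvalues of $t_0$ are given by holomorphic functions on a neighborhood of $\sigma$ in $\Rep_d$, then $\sigma(t_0)$ has no repeated eigenvalue.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:rep}(b), the eigenvalues are holomorphic near $\sigma(t_0)$ on the manifold of matrices with the same determinant. If an eigenvalue is repeated, this neighborhood contains a matrix with one Jordan block of size two and otherwise simple eigenvalues. Near that matrix, a small loop around the discriminant exchanges two eigenvalues, which is a contradiction.
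\end{proof}

\subsection{General representations}
In this subsection, $\La_0$ has no chords of negative degree. By Proposition \ref{prop:rep}(c), each $\Rep_d$ is smooth of dimension $\dim\fg+\langle d,d\rangle$. The same vanishing of $H^2$ removes the obstructions to deforming off-diagonal blocks. Thus:
\begin{equation}\label{eq:lift}
\parbox{0.85\textwidth}{\emph{the variety of block triangular representations is smooth over the product of the representation varieties of the diagonal blocks.}}
\end{equation}

\begin{lemma}\label{lem:general}
If $H^1(\sigma_a,\sigma_b)=0$ for all $a\neq b$, then every representation near $\bigoplus_a\sigma_a$ is conjugate to a direct sum of small deformations of the $\sigma_a$. Moreover, a general point of each component of $\Rep_d$ is a sum of simple representations $\sigma_a$ with $H^1(\sigma_a,\sigma_b)=0$ for $a\neq b$.
\end{lemma}

\begin{proof}
The first claim holds because the map given by direct sum and conjugation is then a submersion. Each component is closed and invariant under conjugation, so it contains semisimple points. Choose one, $\bigoplus_a\sigma_a$, with as few summands as possible, and subject to this with as few isomorphic pairs as possible. Simplicity and the vanishing of $H^1$ are open conditions, so it suffices to prove the vanishing at this point.

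If $\sigma_a\cong\sigma_b$ with $a\neq b$, then $H^1(\sigma_a)=0$, since otherwise we could deform one of the two. Suppose that $\sigma_a\not\cong\sigma_b$, with dimension vectors $d^a,d^b$. By \eqref{eq:euler}, both $H^1(\sigma_a,\sigma_b)$ and $H^1(\sigma_b,\sigma_a)$ have dimension $\langle d^a,d^b\rangle$. A proper nonzero subrepresentation of a small deformation of $\sigma_a\oplus\sigma_b$ has dimension vector $d^a$ or $d^b$. By \eqref{eq:lift} and \eqref{eq:euler}, the variety of representations together with such a subrepresentation has dimension $\dim\Rep_{d^a+d^b}-\langle d^a,d^b\rangle$. If $\langle d^a,d^b\rangle>0$, then $\sigma_a\oplus\sigma_b$ therefore deforms to a simple representation, contrary to our choice.
\end{proof}

\subsection{Representations that come from a filling}
We again allow chords of any degree. Let $L$ be a filling of $\La$. The link $\La$ has $M+m$ base points, and we include a parameter in $\e_L$ for each base point beyond the first on a component. Then
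\[
b=b_1(L)+M+m-1=tb(\La)+M+m,
\]
since $tb(\La)=-\chi(L)$ \cite{Cha}. Each point $\eta$ of $\T=(\C^*)^b$ gives an augmentation $\e_\eta=(\rho_\eta,q_\eta)$. We need two consequences of the Seidel isomorphism with local coefficients, proved by Gao and Rutherford \cite[Sections 2 and 3]{GR}.

\begin{itemize}
\item[(F4)] Distinct points of $\T$ give augmentations that are not DGA homotopic, and $H^kC_-(\e_\eta)=0$ for $k\leq0$.
\end{itemize}

These are stated in \cite{GR} for knots. For a link, join the components by graded saddle cobordisms, and attach these to $L$ to obtain a filling of a knot. Its augmentations are the images of the $\e_\eta$ under one cobordism map, and the link automorphism parameters become the holonomies around the new loops. So the first assertion passes to links. The second does too, because a saddle changes the linearized complex only by a chord of degree zero.

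\begin{prop}\label{prop:fill}
Let $\eta\in\T$.
\begin{enumerate}
\item[(a)] $C_-(\rho_\eta)$ is exact in degrees $\leq0$, and $H^k(\rho_\eta)=0$ for $k\neq0,1$. Taking the $\fg$-component embeds $R_\eta:=H^0(\rho_\eta)$ as a subalgebra of $\fg$ that commutes with the $\rho_\eta(t_j)$.
\item[(b)] Up to conjugation and DGA homotopy, every $\rho\in\Rep$ near $\rho_\eta$ equals $\rho_{\eta'}$, where $\eta'$ is near $\eta$ and depends holomorphically on $\rho$.
\end{enumerate}
\end{prop}

\begin{proof}
The complex $C_-(\e_\eta)$ is $C_-(\rho_\eta)$ with the box crossings added in degree one. So (F4) gives the exactness, the vanishing for $k<0$, and the embedding. By (F2) and (F4), $H^kC_+(\e_\eta)=0$ for $k\geq2$. The natural map $C_+(\e_\eta)\to C_+(\rho_\eta)$ is bijective in degrees $\geq2$, so it is surjective on cohomology there. This proves (a).

It follows that $\Aug$ is smooth at $\e_\eta$. Taking Euler characteristics, its dimension is $M+m+tb(\La)+h=b+h$, where $h$ is the rank of $C^0_-(\e_\eta)\to C^1_-(\e_\eta)$. Choose a complement $\C^h\subset C_-^0$ to the kernel. Each $H\in\C^h$ is a DGA homotopy from $\e_{\eta'}$ to a unique augmentation $\e_{\eta'}^H$, found by induction on the length of chords; see \cite[Section 5.3]{NRSSZ}. The map $(\eta',H)\mapsto\e_{\eta'}^H$ is an immersion in $H$, so by (F4) it is injective near $(\eta,0)$. An injective holomorphic map between manifolds of equal dimension is a local isomorphism. Now (b) follows from Lemma \ref{lem:box}.
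\end{proof}

From now on we assume that one of the following holds:
\begin{itemize}
\item[(A)] $\La_0$ has no Reeb chords of negative degree;
\item[(B)] $\La_0=K$ and $M=2$.
\end{itemize}

\begin{lemma}\label{lem:image}
If $g\in R_\eta$, then the restrictions of the $\rho_\eta(t_j)$ to the image of $g$ satisfy the determinant relation of Proposition \ref{prop:rep}{\rm(a)}.
\end{lemma}

\begin{proof}
In case (A), the image is a subrepresentation. In case (B), we may assume that $g$ has rank one. Then $V_0$ is free of rank one over the two-dimensional algebra $R'=\C[g]$. The derived endomorphism algebra of $\rho_\eta$ has no negative cohomology, so its truncation in degrees $\leq0$ is quasi-isomorphic to $R_\eta$. Hence $\rho_\eta$ is quasi-isomorphic to a dg module with a commuting action of $R'$. The dg module $\rho_\eta\otimes^{\mathbb L}_{R'}gR'$ has cohomology $gV_0$, a line in degree zero. Since $\SA_K$ is semi-free over $\Z[t_0^{\pm1}]$, the module structure transfers to this line and defines an augmentation of $K$. By (F1), $t_0$ acts on the line by $-1$.
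\end{proof}

\section{Proof of the Main Theorems}\label{sec:proof}

\subsection{The argument}
Both proofs have the same three steps.
\begin{itemize}
\item[(i)] If the orbit is not entire, then the eigenvalues of $\e_L(P)$ are monomials, possibly with fractional exponents.
\item[(ii)] Two independent monomials can be made equal. We choose a point where this happens and where the determinant relation forbids any subrepresentation that would separate them.
\item[(iii)] By Lemma \ref{lem:collide}, the eigenvalues must branch at that point, but monomials do not branch.
\end{itemize}

\subsection{Recurrence}
The invariant used in \cite[Section 6.1]{CN} is a maximum over the points of $\T$ with coordinates $\pm1$. We use the whole compact torus $\T_c=(S^1)^b$ instead. For $z\in\C^b$, write $\rho_z$ for $\rho_\eta$ with $\eta=\exp z$.

\begin{prop}\label{prop:mono}
If the $\vartheta$-orbit of $\e_L$ is not entire, then there are affine linear functions $\ell_1,\dots,\ell_M$ on $\C^b$ such that the eigenvalues of $\rho_z(t_0)$ are $-e^{\ell_1(z)},\dots,-e^{\ell_M(z)}$.
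\end{prop}

\begin{proof}
For some $N>0$, the system $\e_L\circ\vartheta^N$ is equivalent to $\e_L$. The ring automorphism in this equivalence induces an automorphism $\varphi$ of $\T$ that preserves $\T_c$ and its Haar measure. For all $k\geq0$, the augmentations $\e_\eta\circ\vartheta^{Nk}$ and $\e_{\varphi^k\eta}$ are DGA homotopic. By Proposition \ref{prop:dga},
\[
g_k=(\rho_\eta(t_0)^{Nk},1,\dots,1)
\]
is the $\fg$-component of a degree zero cocycle of $C_+(\rho_\eta,\rho_{\varphi^k\eta})$.

By Poincar\'e recurrence, for almost every $\eta\in\T_c$ we have $\varphi^k\eta\to\eta$ along a sequence $k\to\infty$. Pass to a subsequence along which $g_k/\|g_k\|$ tends to some $g\neq0$. An element of $\fg$ is the component of a cocycle exactly when its differential lies in the image of $C^0_-$. By Proposition \ref{prop:fill}(a), the differential on $C^0_-(\rho_\eta,\rho_{\eta'})$ has constant rank for $\eta'$ near $\eta$. So this condition passes to the limit, and $g\in R_\eta$.

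Suppose that $\rho_\eta(t_0)$ has spectral radius greater than $1$. Then the image of $g$ lies in $V_0$, and all eigenvalues of $\rho_\eta(t_0)$ on it have modulus greater than $1$. This contradicts Lemma \ref{lem:image}. By continuity, the spectral radius is at most $1$ on all of $\T_c$.

By Jensen's formula, the polynomial $\det(x-\e_L(P))\in\Z[x,s_1^{\pm1},\dots,s_b^{\pm1}]$ has logarithmic Mahler measure zero. Boyd and Smyth \cite{Boy,Smy} proved that an integer Laurent polynomial of measure zero is, up to a unit, a product of cyclotomic polynomials evaluated at monomials. So every root satisfies an equation $x^k=\zeta s^v$, with $k\neq0$, $\zeta$ a root of unity and $v\in\Z^b$. The claim follows.
\end{proof}

\subsection{Companions without negative chords}

\begin{proof}[Proof of Theorem \ref{thm:link}]
Clearly (3) implies (1). Each of (1) and (2) implies the conclusion of Proposition \ref{prop:mono}: under (2), the roots divide the unit $\det\e_L(P)$, so they are monomials. We assume this conclusion, and deduce (2), (3) and the existence of an $M$-splitting.

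For $j\geq1$ the unit $\e_L(t_j)$ is a monomial, so $\rho_z(t_j)=-e^{\ell_{M+j}(z)}$ for an affine function $\ell_{M+j}$. At each $z$, distribute the indices $1,\dots,M+m$ among the composition factors of $\rho_z$ according to their eigenvalues. By Proposition \ref{prop:rep}(a), the set $J$ of indices of any factor satisfies
\begin{equation}\label{eq:J}
\sum_{i\in J}\ell_i(z)\in2\pi\sqrt{-1}\,\Z.
\end{equation}
By \eqref{eq:lift} and Proposition \ref{prop:fill}(b), any small deformation of the composition factors of $\rho_z$ is realized by some $\rho_{z'}$, with $z'$ depending holomorphically on the deformation. In particular, the eigenvalues of $t_0$ are holomorphic near each factor. The factors are simple, so Lemma \ref{lem:collide} gives:
\begin{equation}\label{eq:distinct}
\text{\emph{for every $z$, the eigenvalues of $t_0$ on a composition factor of $\rho_z$ are distinct.}}
\end{equation}

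Now let $z$ be general. By Proposition \ref{prop:fill}(b) and Lemma \ref{lem:general}, $\rho_z=\bigoplus_a\sigma_a$, with $\sigma_a$ simple and $H^1(\sigma_a,\sigma_b)=0$ for $a\neq b$. Let $J_a$ be the index set of $\sigma_a$. By avoiding countably many hyperplanes, we may assume that each sum $\sum_{i\in J_a}\ell_i$ is a constant function. So the image of the affine map $\ell=(\ell_i):\C^b\to\C^{M+m}$ lies in the affine subspace $\Pi$ on which these sums take their constant values. By Proposition \ref{prop:rep}(b), deforming the $\sigma_a$ realizes an open subset of $\Pi$, up to finitely many reorderings of the eigenvalues. So the image of $\ell$ has the dimension of $\Pi$, and equals $\Pi$.

We claim that no $J_a$ contains two of the indices $1,\dots,M$. Suppose that $1,2\in J_1$. For $c\in\Z$, let $\Pi_c\subset\Pi$ be the hyperplane $\ell_1-\ell_2=2\pi\sqrt{-1}\,c$. Let $J$ be any set of indices that contains $1$ but not $2$. If $\sum_{i\in J}\ell_i$ is constant on $\Pi_c$, then the indicator vector of $J$ is a linear combination of $e_1-e_2$ and the indicator vectors of the $J_a$. The coefficient of $J_1$ must be $1/2$. This forces $J_1=\{1,2\}$, and $J$ is the union of $\{1\}$ with some of the other $J_a$. If $J_1=\{1,2\}$, then $\ell_1+\ell_2=2\pi\sqrt{-1}\,k$ on $\Pi$ for an integer $k$, and we choose $c$ with $k+c$ odd. The constant value of $\sum_{i\in J}\ell_i$ is then an odd multiple of $\pi\sqrt{-1}$. If $J_1\neq\{1,2\}$, we choose $c=0$.

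In either case there is a point $\ell(z')\in\Pi_c$ at which no such $J$ satisfies \eqref{eq:J}. So the indices $1$ and $2$ belong to the same composition factor of $\rho_{z'}$. They give equal eigenvalues, contradicting \eqref{eq:distinct}. This proves the claim.

Thus each $\sigma_a$ has dimension at most one along $K$. If some $\sigma_a$ had dimension zero along $K$, rescaling it would be a nontrivial link automorphism that fixes the augmentation, contrary to (F4). So there are exactly $M$ summands, and $\sigma_a$ is a simple augmentation of $K\cup S_a$ for a partition $S_1,\dots,S_M$ of $\La_0\setminus K$. By \eqref{eq:euler}, the left side of \eqref{eq:split} equals $-\dim H^0(\sigma_a,\sigma_b)$. This is zero unless $S_a=S_b=\varnothing$. In that case it lies in $\{0,-1\}$ and equals the odd number $tb(K)$. We have found an $M$-splitting.

By Proposition \ref{prop:rep}(a), $t_0$ acts on $\sigma_a$ by
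\[
\lambda_a=-\prod_{K_j\subset S_a}(-t_j)^{-1}.
\]
Multiplying each $\sigma_a$ by $\lambda_a$ is an automorphism of $\rho_z$, and it acts on $V_0$ by $P$. Therefore conjugation by $(P,1,\dots,1)$ has the same effect on $\rho_z$ as the link automorphism $\Omega$ that assigns the unit $1$ to the satellite of $K$ and the unit $\lambda_a^{-1}$ to the components of $S_a$. There are finitely many partitions, so one of them occurs on a Zariski dense subset of $\T$. For that partition we obtain the identities
\[
\det(x-\e_L(P))=\prod_a\big(x-\e_L(\lambda_a)\big),\qquad\e_L\circ\vartheta=\e_L\circ\Omega.
\]
Finally, $\e_L\circ\Omega$ is obtained from $\e_L$ by multiplying the link automorphism parameters by units of $\Z[H_1(L)]$, so the two systems are equivalent.
\end{proof}

\subsection{Arbitrary companion knots}

\begin{proof}[Proof of Theorem \ref{thm:knot}]
Put $\tau=tb(K)$. By \eqref{eq:euler} and Proposition \ref{prop:fill}(a),
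\[
\dim R_\eta-\dim H^1(\rho_\eta)=-4\tau.
\]
If $\tau=-1$, then $R_\eta=\End(V_0)$ for every $\eta$. Hence $\e_L(P)$ is a scalar matrix, and $\e_L\circ\vartheta=\e_L$ by Proposition \ref{prop:dga}.

Let $\tau\neq-1$. Choose $\eta$ so that $R=R_\eta$ has minimal dimension, and put $\rho=\rho_\eta$. We claim that $R=\C$. By Proposition \ref{prop:fill}(b), the dimension of $H^0$ is constant near $\rho$ on the smooth variety $\Rep$. So every $g\in R$ extends along every first order deformation $\xi\in H^1(\rho)$. The obstruction to this is the commutator, and hence
\begin{equation}\label{eq:central}
g\xi=\xi g\qquad\text{for all }g\in R,\ \xi\in H^1(\rho).
\end{equation}

Suppose that $R$ contains an idempotent of rank one. As in the proof of Lemma \ref{lem:image}, $\rho$ is quasi-isomorphic to a sum $\sigma_1\oplus\sigma_2$ of augmentations of $K$. By \eqref{eq:central}, $H^1(\sigma_1,\sigma_2)=0$. So $-\tau=\dim H^0(\sigma_1,\sigma_2)$, which is $0$ or $1$ because $R\subset\End(V_0)$. This is impossible, since $\tau$ is odd and $\tau\neq-1$.

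The only other possibility with $R\neq\C$ is $R=\C[\nu]$, where $\nu$ is nilpotent of rank one. The same construction then gives an augmentation $\sigma$ and a non-split exact triangle
\[
\sigma\xrightarrow{\ \iota\ }\rho\xrightarrow{\ \pi\ }\sigma\longrightarrow\sigma[1],\qquad\iota\pi=\nu.
\]
By the long exact sequences, $\alpha\mapsto\iota\alpha\pi$ is injective on the lowest nonzero group $H^k(\sigma)$, and $\xi\mapsto\pi\xi\iota$ is surjective onto the highest. So $H^*(\sigma)$ lies in degrees $0$ and $1$, and $H^0(\sigma)$ embeds in $\C\nu$. By \eqref{eq:euler}, $\dim H^1(\sigma)=\tau+1$. The map $\xi\mapsto\nu\xi\nu$ is the composition
\[
H^1(\rho)\longrightarrow H^1(\sigma)\xrightarrow{\ \iota_*\ }H^1(\sigma,\rho)\xrightarrow{\ \pi^*\ }H^1(\rho).
\]
The first map is surjective. The kernel of $\iota_*$ is the line spanned by the extension class. Since this class is nonzero, $H^0(\sigma,\rho)=\C\iota$. As $\iota$ is the restriction of the identity of $\rho$, the map $\pi^*$ is injective. So the composition has rank $\tau$. But \eqref{eq:central} gives $\nu\xi\nu=\nu^2\xi=0$, and $\tau$ is odd. This contradiction proves that $R=\C$.

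By Propositions \ref{prop:rep}(b) and \ref{prop:fill}(b), it follows that $\tr\e_L(P)$ is not constant. Suppose that the orbit is not entire. By Propositions \ref{prop:mono} and \ref{prop:rep}(a), the eigenvalues of $\rho_z(t_0)$ are $-e^{\pm\ell(z)}$ for a non-constant affine function $\ell$. Choose $z$ with $\ell(z)=\pi\sqrt{-1}$, so that both eigenvalues equal $+1$. By Lemma \ref{lem:image}, $\rho_z$ has no endomorphism of rank one, so $H^0(\rho_z)=\C$. By Proposition \ref{prop:fill}, $H^2(\rho_z)=0$ and the eigenvalues of $t_0$ are holomorphic near $\rho_z$. This contradicts Lemma \ref{lem:collide}.
\end{proof}

\section{Proof of the Corollaries and Final Remarks}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:lk}]
Put $\tau=tb(K)$ and $l=\lk(K,\La_0\setminus K)$. Let $\kappa$ be an augmentation of $K$, viewed as a representation of $\La_0$ with dimension vector $(1,0,\dots,0)$. By \eqref{eq:euler} and Proposition \ref{prop:rep}(c), $\tau\geq-1$. If $\tau\geq1$, then the left side of \eqref{eq:split} is positive. So there is no $M$-splitting, and the orbit is entire.

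Let $\tau=-1$ and $l\leq1$. By \eqref{eq:euler}, $\dim H^0(\kappa,\rho_\eta)\geq M-l\geq M-1$ for every $\eta$. So $-1$ is an eigenvalue of $\e_L(P)$ of multiplicity at least $M-1$, and condition (2) of Theorem \ref{thm:link} holds.

Let $\tau=-1$ and $l\geq2$, and suppose that there is an $M$-splitting, with simple augmentations $\sigma_a$. If $S_a\neq\varnothing$, then $H^0(\kappa,\sigma_a)=0$, so \eqref{eq:euler} gives $\lk(K,S_a)\geq1$. Two nonempty parts would therefore violate \eqref{eq:split}. If only one part is nonempty, then \eqref{eq:split} for this part and an empty one gives $l=1$. So there is no $M$-splitting, and the orbit is entire.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:braid}]
The chords of $\La(\beta)$ have degree $0$ or $1$ \cite[Section 5.1]{CN}, so Theorem \ref{thm:link} applies. If there is no $M$-splitting, then all orbits are entire.

For the converse, we first note that $\Rep$ is irreducible when it is nonempty. Indeed, the satellite with pattern $\Delta^2$ is the $(-1)$-closure of a positive braid that contains a half-twist. Its augmentation variety is a braid variety, and nonempty braid varieties are irreducible; see \cite{CGGLSS}. For this pattern, the matrices $P(q)$ include all invertible triangular matrices. So the map $\GL_M\times\Aug\to\Rep$ is surjective.

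Now take an $M$-splitting with simple augmentations $\sigma_a$, using the same augmentation for all empty parts. By \eqref{eq:split} and \eqref{eq:euler}, $H^1(\sigma_a,\sigma_b)=0$ for $a\neq b$. By Lemma \ref{lem:general}, the characteristic polynomial of $t_0$ equals $\prod_a(x-\lambda_a)$ on a nonempty open subset of $\Rep$, with $\lambda_a$ as in the proof of Theorem \ref{thm:link}. By irreducibility, this holds on all of $\Rep$. So condition (2) holds for every filling.

The links in $\SH$ have $\gamma=\sigma_1^n$ with $n\geq1$, placed on the first strand of
\[
\beta=\sigma_1^6\qquad\text{or}\qquad\beta=(\sigma_1\sigma_2^2\sigma_1)^2\sigma_2^{a},\quad a\in\{1,2\}.
\]
In each case $K$ is the standard unknot, $\lk(K,\La_0\setminus K)=2$, and no linking number is negative. Corollary \ref{cor:lk} shows that every orbit is entire.
\end{proof}

\begin{remark}
Three points are not settled here. First, we do not know whether Theorem \ref{thm:link} holds for every companion with chords of negative degree. Outside cases (A) and (B), the image of a nilpotent endomorphism need not be a representation, and we have no substitute for Lemma \ref{lem:image}. Second, for $M\geq3$ we have not treated patterns without a half-twist, for which the proof of Lemma \ref{lem:box} does not apply. Third, when $\vartheta$ fixes the class of $\e_L$, we do not claim that it fixes the Hamiltonian isotopy class of $L$.\hfill$\Box$
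\end{remark}

\begin{thebibliography}{CGG$^+$25}

\bibitem[Boy81]{Boy} D.~W. Boyd, Kronecker's theorem and Lehmer's problem for polynomials in several variables, \emph{J. Number Theory} 13 (1981).

\bibitem[CG22]{CG} R.~Casals and H.~Gao, Infinitely many Lagrangian fillings, \emph{Ann. of Math.} 195 (2022).

\bibitem[CGG$^+$25]{CGGLSS} R.~Casals, E.~Gorsky, M.~Gorsky, I.~Le, L.~Shen and J.~Simental, Cluster structures on braid varieties, \emph{J. Amer. Math. Soc.} 38 (2025).

\bibitem[CN22]{CN} R.~Casals and L.~Ng, Braid loops with infinite monodromy on the Legendrian contact DGA, \emph{J. Topol.} 15 (2022); arXiv:2101.02318.

\bibitem[Cha10]{Cha} B.~Chantraine, Lagrangian concordance of Legendrian knots, \emph{Algebr. Geom. Topol.} 10 (2010).

\bibitem[EHK16]{EHK} T.~Ekholm, K.~Honda and T.~K\'alm\'an, Legendrian knots and exact Lagrangian cobordisms, \emph{J. Eur. Math. Soc.} 18 (2016).

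\bibitem[FMP]{FMP} E.~Fern\'andez, J.~Mart\'inez-Aguirre and F.~Presas, Parametric satellites and connected-sums in the space of Legendrian embeddings, preprint.

\bibitem[GR23]{GR} H.~Gao and D.~Rutherford, Non-fillable augmentations of twist knots, \emph{Int. Math. Res. Not.} (2023); arXiv:2103.03951.

\bibitem[GSW20]{GSW} H.~Gao, L.~Shen and D.~Weng, Positive braid links with infinitely many fillings, arXiv:2009.00499.

\bibitem[Gol86]{Gol} W.~M. Goldman, Invariant functions on Lie groups and Hamiltonian flows of surface group representations, \emph{Invent. Math.} 85 (1986).

\bibitem[Hug24]{Hug} J.~Hughes, Legendrian loops and cluster modular groups, arXiv:2403.12951.

\bibitem[Kac82]{Kac} V.~G. Kac, Infinite root systems, representations of graphs and invariant theory II, \emph{J. Algebra} 78 (1982).

\bibitem[K\'al05]{Kal} T.~K\'alm\'an, Contact homology and one parameter families of Legendrian knots, \emph{Geom. Topol.} 9 (2005).

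\bibitem[Kar20]{Kar} C.~Karlsson, A note on coherent orientations for exact Lagrangian cobordisms, \emph{Quantum Topol.} 11 (2020).

\bibitem[Kos04]{Kos} V.~P. Kostov, The Deligne--Simpson problem: a survey, \emph{J. Algebra} 281 (2004).

\bibitem[Lev17]{Lev} C.~Leverson, Augmentations and rulings of Legendrian links in $\#^k(S^1\times S^2)$, \emph{Pacific J. Math.} 288 (2017).

\bibitem[LR20]{LR} C.~Leverson and D.~Rutherford, Satellite ruling polynomials, DGA representations, and the colored HOMFLY-PT polynomial, \emph{Quantum Topol.} 11 (2020).

\bibitem[NRS$^+$20]{NRSSZ} L.~Ng, D.~Rutherford, V.~Shende, S.~Sivek and E.~Zaslow, Augmentations are sheaves, \emph{Geom. Topol.} 24 (2020).

\bibitem[Sab06]{Sab} J.~M. Sabloff, Duality for Legendrian contact homology, \emph{Geom. Topol.} 10 (2006).

\bibitem[Sch92]{Sch} A.~Schofield, General representations of quivers, \emph{Proc. London Math. Soc.} 65 (1992).

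\bibitem[Smy81]{Smy} C.~J. Smyth, A Kronecker-type theorem for complex polynomials in several variables, \emph{Canad. Math. Bull.} 24 (1981).

\end{thebibliography}

\end{document}
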